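\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of the Classification of\\ Hopf Algebras with Positive Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu, Yan and Zhu that a finite
dimensional Hopf algebra over ${\bf C}$ with a positive basis comes from a unique
factorization $G=G_+G_-$ of a finite group. The basis is identified with $G$ by
means of one non-negative matrix with non-negative inverse, and the rescaling is
done by taking two geometric means. The first step also classifies Hopf algebras
in the category of finite sets and correspondences.
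\end{abstract}

\tableofcontents

\section{Introduction}

Among finite dimensional Hopf algebras, those having a basis with non-negative
structure constants admit a complete classification. Lu, Yan and Zhu \cite{LYZ}
showed that they are the bicrossproducts \cite{Kac} \cite{T} \cite{Mj} attached to
unique factorizations of finite groups, and that the given basis is a rescaling of
the standard one (Theorem \ref{main}).

We know of two earlier proofs. The one in \cite{LYZ} first identifies the Hopf
algebra up to positive scalars, through a long sequence of lemmas. It then removes
the scalars by placing the Hopf algebra in a one-parameter family, applying
\c{S}tefan's rigidity theorem \cite{S}, and showing by estimates that the resulting
isomorphism is diagonal. Recently Colazzo and Janssens \cite{CJ} gave a second
proof, stated for fields of characteristic zero. It rests on the classification of
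finite bijective set-theoretic solutions of the pentagon equation, due to Colazzo,
Okni\'nski and Van Antwerpen.

In this note we give a direct proof, in two steps. First, the operator
$x\otimes y\mapsto (x\otimes 1)\Delta(y)$ and its inverse both have non-negative
matrices, so each row has just one nonzero entry. This says that basis elements
factor uniquely (Lemma \ref{key}), and the group $G$ can then be read off. Second,
dividing each basis element by an explicit geometric mean makes the constants of
the product equal to $1$, without spoiling those of the coproduct if they are $1$
already (Lemma \ref{mean}). We do this for the dual and then for the Hopf algebra
itself. The only facts we quote are the standard constructions recalled in
Section 2.

The division into two steps, and Lemmas \ref{groups} and \ref{rules}, are taken
from \cite{LYZ}; we include their proofs. The conclusions of Lemma \ref{vacant}
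and Proposition \ref{shape} are also in \cite{LYZ}, and our contribution is the way
they are reached and the way the scalars are removed. The operator above is the
familiar solution of the pentagon equation attached to a Hopf algebra (compare
\cite{BS}), and its relation to positive bases is the subject of \cite{CJ}. The
fact about non-negative matrices is classical. Lemma \ref{vacant} corresponds to
the vacancy condition for double groupoids (see \cite{AN}). The scalars to be
removed form a pair of cocycles in the sense of Kac \cite{Kac} (see \cite{Ms}), and
Lemma \ref{mean} adapts the usual averaging argument from the cohomology of finite
groups.

Section 2 fixes the notation and states the theorem. Sections 3 and 4 carry out the
two steps. Section 5 points out that the first step also proves the set-theoretical
classification theorem of \cite{LYZ}.

\section{Positive Bases and Bicrossproducts}

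A basis $B$ of a finite dimensional Hopf algebra $H$ over ${\bf C}$ is
{\em positive} if the matrices of the unit, counit, product, coproduct and antipode
have non-negative real entries. The dual basis $B^*=\{b^*:b\in B\}$ of $H^*$ is then
positive too, because dualizing transposes these matrices. To {\em rescale} $B$ is
to multiply each of its elements by a positive number.

A {\em unique factorization} $G=G_+G_-$ of a finite group is a pair of subgroups
such that multiplication $G_+\times G_-\to G$ is bijective. Throughout, the letter
$p$ denotes elements of $G_+$, and the letters $q,r$ denote elements of $G_-$. Define
$p\tr q\in G_-$ and $p\tl q\in G_+$ by $pq=(p\tr q)(p\tl q)$. Then
\begin{gather}
p\tl(qq')=(p\tl q)\tl q',\qquad
p\tr(qq')=(p\tr q)\bigl((p\tl q)\tr q'\bigr), \label{m1}\\
(p_1p_2)\tr q=p_1\tr(p_2\tr q),\qquad
(p_1p_2)\tl q=\bigl(p_1\tl(p_2\tr q)\bigr)(p_2\tl q), \label{m2}\\
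p\tl e=p,\qquad p\tr e=e,\qquad e\tr q=q,\qquad e\tl q=e. \label{m3}
\end{gather}
Two finite groups $G_\pm$ with maps $\tr,\tl$ satisfying (\ref{m1})--(\ref{m3}) are
called a {\em matched pair}. Every matched pair comes from a unique factorization,
and determines it up to isomorphism: $G$ is the set $G_-\times G_+$ with the product
$(q,p)(q',p')=(q(p\tr q'),(p\tl q')p')$. See \cite{T} or \cite[Section IX.1]{Kas}.

The {\em bicrossproduct} Hopf algebra $H(G;G_+,G_-)$ \cite{T} \cite{Mj} has a basis
$\{g\}$, $g\in G$, which we identify with $G$. If we write $[p,q]=\{pq\}$, its
operations are
\begin{gather*}
[p,q][p',q']=\delta_{p\tl q,\,p'}\,[p,qq'],\qquad
\Delta[p,q]=\sum_{p_1p_2=p}[p_1,p_2\tr q]\otimes[p_2,q],\\
1=\sum_p\,[p,e],\qquad \epsilon[p,q]=\delta_{p,e},\qquad S\{g\}=\{g^{-1}\}.
\end{gather*}

\begin{thm}[Lu, Yan, Zhu]\label{main}
Let $B$ be a positive basis of a finite dimensional Hopf algebra $H$ over
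${\bf C}$. Then there are a finite group $G$ and a unique factorization $G=G_+G_-$
such that, after rescaling $B$, the pair $(H,B)$ is isomorphic to
$(H(G;G_+,G_-),G)$. The triple $(G;G_+,G_-)$ is determined by $(H,B)$ up to
isomorphism.
\end{thm}

\section{Classification up to Scalars}

Fix $H$ and $B$ as in the theorem. We say that a vector {\em contains} a basis
element if the corresponding coordinate is nonzero. Nothing cancels in a sum of
vectors with non-negative coordinates: the sum contains whatever the summands
contain. We will also use the operator $W$ on $H\otimes H$ which, by the antipode
axiom, is invertible:
\begin{equation}\label{W}
W(x\otimes y)=\sum xy_{(1)}\otimes y_{(2)},\qquad
W^{-1}(x\otimes y)=\sum xS(y_{(1)})\otimes y_{(2)}.
\end{equation}

Write $1=\sum_{p\in G_+}d_p$, where the $d_p$ are positive multiples of distinct
elements of $B$, and $G_+$ is so far only an index set.

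\begin{lem}\label{groups}
The $d_p$ are orthogonal idempotents, and $G_+$ has a group structure such that
$\Delta(d_p)=\sum_{p_1p_2=p}d_{p_1}\otimes d_{p_2}$. For each $b\in B$ there are
$\alpha_+(b),\beta_+(b)\in G_+$ such that
\[
d_pb=\delta_{p,\alpha_+(b)}\,b,\qquad bd_p=\delta_{p,\beta_+(b)}\,b.
\]
\end{lem}

\pf Nothing cancels in $b=\sum d_pb=\sum bd_p$, so $d_pb$ and $bd_p$ are multiples
of $b$. In particular $d_pd_{p'}$ is a multiple of both $d_p$ and $d_{p'}$. So it
vanishes for $p\neq p'$, and $d_p=d_p\cdot 1=d_p^2$. When orthogonal idempotents with
sum $1$ act by scalars, one acts by $1$ and the rest by $0$. This gives
$\alpha_+(b)$ and $\beta_+(b)$. It also gives an index $e$ with
$\epsilon(d_p)=\delta_{p,e}$.

The $\Delta(d_p)$ are orthogonal idempotents with sum
$\sum d_{p_1}\otimes d_{p_2}$, and again nothing cancels. Hence they are combinations
of the $d_{p_1}\otimes d_{p_2}$, and each $d_{p_1}\otimes d_{p_2}$ occurs in exactly
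one $\Delta(d_p)$, with coefficient $1$. Define $p_1p_2$ to be this $p$. By the
coalgebra axioms, this product is associative with identity $e$. Since
$(d_p\otimes1)\Delta(d_e)=W(d_p\otimes d_e)\neq0$, every $p$ has a right inverse.
\eop

Now apply the lemma to $(H^*,B^*)$, whose unit is $\epsilon$. We get a group $G_-$,
a decomposition $\epsilon=\sum_{q\in G_-}f_q$ into positive multiples of distinct
elements of $B^*$, and $\alpha_-(b),\beta_-(b)\in G_-$ such that
$f_qb^*=\delta_{q,\alpha_-(b)}b^*$ and $b^*f_q=\delta_{q,\beta_-(b)}b^*$. The last
equality, for all $b\in B$, is equivalent to
\begin{equation}\label{degree}
({\rm id}\otimes f_q)\Delta(b)=\delta_{q,\beta_-(b)}\,b .
\end{equation}
We call $\alpha_\pm(b),\beta_\pm(b)$ the {\em labels} of $b$, and of any positive
multiple of $b$.

\begin{lem}\label{rules}
Let $x,y,z\in B$. If $xy$ contains $z$, then
\begin{gather*}
\alpha_+(z)=\alpha_+(x),\qquad \beta_+(x)=\alpha_+(y),\qquad \beta_+(z)=\beta_+(y),\\
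\alpha_-(z)=\alpha_-(x)\alpha_-(y),\qquad \beta_-(z)=\beta_-(x)\beta_-(y).
\end{gather*}
If $\Delta(z)$ contains $x\otimes y$, then the same five equalities hold with $+$
and $-$ interchanged.
\end{lem}

\pf If $xy$ contains $z$, the first three equalities follow from
\[
xy=d_{\alpha_+(x)}xy=xd_{\beta_+(x)}d_{\alpha_+(y)}y=xyd_{\beta_+(y)}.
\]
Suppose instead that $\Delta(z)$ contains $x\otimes y$. Left multiplication by
$\Delta(d_p)$ fixes a basis tensor $x'\otimes y'$ if $\alpha_+(x')\alpha_+(y')=p$, and
kills it otherwise. For $p=\alpha_+(z)$ it fixes $\Delta(z)$, so
$\alpha_+(z)=\alpha_+(x)\alpha_+(y)$. Right multiplication gives
$\beta_+(z)=\beta_+(x)\beta_+(y)$. The remaining five equalities are these five,
applied to $(H^*,B^*)$.
\eop

For example, $d_p^2=d_p$ shows that $d_p$ has labels $\alpha_+=\beta_+=p$ and
$\alpha_-=\beta_-=e$. Dually, the element $b\in B$ with $b^*$ proportional to $f_q$
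has labels $\alpha_-=\beta_-=q$ and $\alpha_+=\beta_+=e$.

The next lemma is the main point. It is the only place where we use the positivity
of the antipode.

\begin{lem}\label{key}
For each $z\in B$ and $q\in G_-$, there is exactly one pair $(x,y)\in B\times B$ such
that $xy$ contains $z$ and $\beta_-(y)=q$.
\end{lem}

\pf By (\ref{W}), the matrices $M$ of $W$ and $N$ of $W^{-1}$ in the basis
$B\otimes B$ are non-negative. Fix a row index $i$. Since $(MN)_{ii}=1$, there is $k$
with $M_{ik}N_{ki}>0$. For $j\neq k$, the sum $(NM)_{kj}=0$ includes the term
$N_{ki}M_{ij}$, so $M_{ij}=0$. Thus each row of $M$ has exactly one nonzero entry.
Up to a positive factor, one of the rows consists of the numbers
$\langle z^*\otimes f_q,W(x\otimes y)\rangle$, $x,y\in B$. By (\ref{degree}), these are
$\delta_{q,\beta_-(y)}\langle z^*,xy\rangle$.
\eop

\begin{lem}\label{vacant}
The map $(\alpha_+,\beta_-):B\to G_+\times G_-$ is bijective.
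\end{lem}

\pf Given $p$ and $q$, Lemma \ref{key} provides $x,y\in B$ with $\beta_-(y)=q^{-1}$
such that $xy$ contains the basis element proportional to $d_p$. By Lemma
\ref{rules}, $\alpha_+(x)=p$ and $\beta_-(x)=q$. This proves surjectivity.

Let $b\in B$ also have $\alpha_+(b)=p$ and $\beta_-(b)=q$. Then $(xy)b$ contains
$d_pb=b$. Hence $yb$ contains some $w\in B$ such that $xw$ contains $b$, and
$\beta_-(w)=q^{-1}q=e$. But also $b\,d_{\beta_+(b)}=b$, and
$\beta_-(d_{\beta_+(b)})=e$. The uniqueness in Lemma \ref{key}, for $b\in B$ and
$e\in G_-$, gives $x=b$.
\eop

We now write $[p,q]$ for the element of $B$ with $\alpha_+=p$ and $\beta_-=q$, and
name its other two labels:
\[
p\tl q=\beta_+[p,q],\qquad p\tr q=\alpha_-[p,q].
\]

\begin{prop}\label{shape}
With these maps, $G_+$ and $G_-$ form a matched pair. Moreover, there are positive
numbers $\lambda_p(q,q')$ and $\mu_q(p_1,p_2)$ such that
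\begin{align}
[p,q][p',q']&=\delta_{p\tl q,\,p'}\,\lambda_p(q,q')\,[p,qq'], \label{prod}\\
\Delta[p,q]&=\sum_{p_1p_2=p}\mu_q(p_1,p_2)\,[p_1,p_2\tr q]\otimes[p_2,q]. \label{coprod}
\end{align}
\end{prop}

\pf By Lemma \ref{rules}, no terms can occur other than those displayed. So
(\ref{prod}) and (\ref{coprod}) hold with $\lambda,\mu\geq0$. By Lemma \ref{key}, some
product $xy$ with $\beta_-(y)=q'$ contains $[p,qq']$. By (\ref{prod}), this product is
$[p,q][p\tl q,q']$, so $\lambda_p(q,q')>0$. The term of (\ref{coprod}) indexed by
$(p_1,p_2)$ equals $(d_{p_1}\otimes1)\Delta[p,q]=W(d_{p_1}\otimes[p,q])\neq0$, so
$\mu_q(p_1,p_2)>0$.

Since all the displayed terms do occur, we may apply Lemma \ref{rules} to them. Its
equalities for $\beta_+$ and $\alpha_-$ give (\ref{m1}) in the case of (\ref{prod}),
and (\ref{m2}) in the case of (\ref{coprod}). The two examples after Lemma
\ref{rules} give (\ref{m3}).
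\eop

\section{Removing the Scalars}

We have found the group $G=G_+G_-$, and it remains to make $\lambda$ and $\mu$ equal
to $1$. The following lemma applies to every positive basis of a finite dimensional
Hopf algebra.

\begin{lem}\label{mean}
There is a rescaling of $B$ after which all nonzero structure constants of the
product are $1$. If all nonzero structure constants of the coproduct are $1$ before
this rescaling, they are still $1$ after it.
\end{lem}

\pf We rescale $[p,q]$ to $[p,q]/t(p,q)$, where
\[
t(p,q)=\Bigl(\,\prod_{r\in G_-}\lambda_p(q,r)\Bigr)^{1/|G_-|}.
\]
The associativity of (\ref{prod}) says that
$\lambda_p(q,q')\,\lambda_p(qq',r)=\lambda_p(q,q'r)\,\lambda_{p\tl q}(q',r)$.
Taking the geometric mean over $r\in G_-$, we get
\[
\lambda_p(q,q')\,t(p,qq')=t(p,q)\,t(p\tl q,q').
\]
This means exactly that $\lambda=1$ in the new basis.

Now suppose that $\mu=1$ in the old basis. For $p=p_1p_2$, compare the coefficients of
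$[p_1,p_2\tr(qr)]\otimes[p_2,qr]$ on the two sides of
\[
\lambda_p(q,r)\,\Delta[p,qr]=\Delta[p,q]\;\Delta[p\tl q,r].
\]
By (\ref{prod}), the only contribution on the right is the product of the terms
\[
[p_1,p_2\tr q]\otimes[p_2,q]\quad\mbox{and}\quad
[p_1\tl(p_2\tr q),(p_2\tl q)\tr r]\otimes[p_2\tl q,r].
\]
Therefore
$\lambda_{p}(q,r)=\lambda_{p_1}\bigl(p_2\tr q,(p_2\tl q)\tr r\bigr)\,\lambda_{p_2}(q,r)$.
Since $\tr$ is a group action, $r\mapsto(p_2\tl q)\tr r$ permutes $G_-$. So the
geometric mean over $r$ gives
\[
t(p_1p_2,q)=t(p_1,p_2\tr q)\,t(p_2,q).
\]
This means exactly that $\mu=1$ in the new basis.
\eop

\noindent{\em Proof of Theorem \ref{main}}: Apply Lemma \ref{mean} to $(H^*,B^*)$.
This rescales $B$ so that $\mu=1$. Then apply it to $(H,B)$, to get $\lambda=\mu=1$. By
Proposition \ref{shape}, the linear bijection $H\to H(G;G_+,G_-)$ sending $[p,q]$ to
$\{pq\}$ now preserves the product and the coproduct. These determine the unit,
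counit and antipode, so it is an isomorphism of Hopf algebras.

For the uniqueness, note that the matched pair in Section 3 was constructed from
$(H,B)$ without any choices, and is not affected by rescaling. For
$(H(G;G_+,G_-),G)$, we find $d_p=[p,e]$ and $f_q=[e,q]^*$, with the given group laws on
$G_\pm$, and the labels $\alpha_+,\beta_-,\beta_+,\alpha_-$ of $[p,q]$ are
$p$, $q$, $p\tl q$, $p\tr q$. So the construction returns the matched pair of
$G=G_+G_-$, which determines $(G;G_+,G_-)$ up to isomorphism.
\eop

\section{Hopf Algebras of Correspondences}

A {\em correspondence} between finite sets $X$ and $Y$ is a subset of $X\times Y$, or
equivalently a matrix over the Boolean semiring $\{0,1\}$, in which $1+1=1$.
Composition and Cartesian product of correspondences are the product and the tensor
product of matrices. A Hopf algebra in the category of finite sets and
correspondences is therefore a finite set $B$ with five Boolean matrices satisfying
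the Hopf algebra axioms. The formulas for $H(G;G_+,G_-)$, read over $\{0,1\}$, give an
example with $B=G$. The second theorem of \cite{LYZ} says that there are no others.
(For closely related earlier work, in the presence of an involution, see \cite{Z}.)

\begin{thm}[Lu, Yan, Zhu]
Every Hopf algebra in the category of finite sets and correspondences is isomorphic
to the one given by a unique factorization $G=G_+G_-$ of a finite group. The triple
$(G;G_+,G_-)$ is determined up to isomorphism.
\end{thm}

\pf Section 3 never subtracts. It uses only that sums and products of nonzero
scalars are nonzero, and that transposing the structure matrices gives another Hopf
algebra. Both are true over $\{0,1\}$, so Proposition \ref{shape} holds. Since $1$ is
the only nonzero scalar, we have $\lambda=\mu=1$ without rescaling, and we conclude
as in the proof of Theorem \ref{main}.
\eop

\end{document}
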